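\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newtheorem*{Fed}{Theorem (Federer)}
\newtheorem*{BD}{Theorem (Birbrair--Denkowski)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bw}{\mathbf w}

\title{Singular points reached by the medial axis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every dimension, which points of a closed definable set are limits of its medial axis. The medial axis stays away from a point exactly when, near that point, the tangent cones are convex, the set has one sheet along each tangent ray, and its smooth pieces have curvature bounded above in the normal directions. A complete answer of this kind was known in the plane. We also prove a purity theorem for the set of reached points, identify the tangent rays along which they are reached, compute the reach of a compact definable set, and give a version of the criterion for arbitrary closed sets.
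\end{abstract}

\maketitle

\section{Introduction}

The \emph{medial axis} $M_X$ of a nonempty closed set $X\subset\R^n$ consists of the points that have more than one nearest point in $X$. It stays away from the points where $X$ is a $C^2$ submanifold, so the set
$$\mathcal R:=X\cap\overline{M_X}$$
of \emph{reached points} contains only singular points. Some singular points are not reached, for instance those of a convex set. The \emph{problem of reaching singularities} \cite{BD,BBD} asks for a characterization of $\mathcal R$ in terms of the local geometry of $X$.

The first obstruction is seen on tangent cones. For $A\subset\R^n$ and $x\in\R^n$, let $C_xA$ be the set of limits of sequences $(x_i-x)/t_i$ with $x_i\in A$ and $t_i\to0^+$. For $x\in X$, the \emph{normal cone} is
$$N_xX:=\{\xi\in\R^n:\ \langle\xi,v\rangle\leqslant0\text{ for all }v\in C_xX\}.$$

\begin{Fed}[{\cite[Theorem 4.8, (4) and (12)]{Federer}}]
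The nearest point map $\pi\colon\R^n\setminus M_X\to X$ is continuous. If $x\in X$ and $0<r<\dist(x,M_X)$, then:
\begin{itemize}
\item $C_xX$ is convex, and $\dist(x+tv,X)=o(t)$ as $t\to0^+$ for each $v\in C_xX$;
\item $\pi(x+r\xi)=x$ for each unit vector $\xi\in N_xX$.
\end{itemize}
\end{Fed}

In Federer's language, the points outside $\mathcal R$ are those where $X$ has positive reach. Positive reach can be expressed by inequalities that hold uniformly for \emph{pairs} of points of $X$; see \cite[Theorem 4.18]{Federer} and \cite{Lytchak}. These inequalities do not tell which singularities are responsible when they fail. For plane curves the answer is as follows.

\begin{BD}[\cite{BD}]
Let $X\subset\R^2$ be a closed curve germ at $0$, definable in a polynomially bounded o-minimal structure.
\begin{itemize}
\item If $X$ has at least two half-branches and is not a $C^1$ curve, then $0\in\mathcal R$.
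\item Otherwise $0\in\mathcal R$ if and only if some half-branch is superquadratic, that is, its distance to its tangent line at $0$ has order $\alpha$ with $1<\alpha<2$.
\end{itemize}
\end{BD}

Bia\l o\.zyt, Bysiewicz and Denkowski \cite{BBD} recently introduced a directional curvature and used it to complete the study of the plane case. In higher dimension, a point of a $C^1$ submanifold is reached exactly when the submanifold is not $C^{1,1}$ near it \cite{Federer,Lytchak}. For singular sets there are sufficient conditions for reaching: a nonconvex tangent cone, forms of superquadraticity \cite{BD,BBD}, and failure of Lipschitz normal embedding \cite{Bialozyt}. To our knowledge, no complete list of obstructions was available for $n\geqslant3$, even for semialgebraic sets. We give such a list in all dimensions and for all o-minimal structures. It involves three features of $X$ at a point $x\in X$.

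\begin{enumerate}[(a)]
\item The convexity of $C_xX$.
\item The sheets of $X$. We call $X$ \emph{one-sheeted at $x$ along} $v\in C_xX$ if for each $\varepsilon>0$ there is $\delta>0$ such that, for all small $t>0$, any two points of $X\cap\B_{\delta t}(x+tv)$ are joined by a path in $X\cap\B_{\varepsilon t}(x+tv)$. Here $\B_r(y)$ is the open ball with center $y$ and radius $r$.
\item The curvature of the smooth pieces of $X$. When $X$ is definable, fix \emph{any} finite partition $\mathcal S$ of $X$ into definable $C^2$ submanifolds. If $x\in S\in\mathcal S$ and $\II_x$ is the second fundamental form of $S$, put
$$\kappa(x):=\max\{\langle\II_x(v,v),\xi\rangle:\ v\in T_xS,\ \xi\in N_xX,\ \|v\|\leqslant1,\ \|\xi\|\leqslant1\}.$$
\end{enumerate}

We call $x$ \emph{simple} if $C_xX$ is convex and, for every $v\in C_xX$, the set $X$ is one-sheeted at $x$ along $v$ and $\dist(x+tv,X)=o(t)$. For definable sets the last requirement is automatic, and so is one-sheetedness along $v=0$. Set
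$$\mathcal F:=\{x\in X:\ x\text{ is not simple}\},\qquad
\mathcal K:=\{a\in X:\ \kappa\text{ is unbounded near }a\}.$$
Our first result says that there are no other obstructions.

\begin{theorem}[Reached points]\label{Main}
For every closed definable set $X\subset\R^n$,
$$\mathcal R=\overline{\mathcal F}\cup\mathcal K.$$
\end{theorem}

No uniformity in $x$ is required in the definition of a simple point, and no regularity condition is imposed on $\mathcal S$. For plane curves one recovers the theorem of Birbrair and Denkowski.

Where the curvature is bounded, the reached points cannot form a small set unless they disconnect $X$. We say that $\mathcal R$ \emph{separates $X$ at $a$} if $(X\setminus\mathcal R)\cap U$ is disconnected for all sufficiently small neighborhoods $U$ of $a$.

\begin{theorem}[Purity]\label{Purity}
Let $X\subset\R^n$ be closed and definable. Then $\mathcal R\setminus\mathcal K$ has a dense subset of points $a$ at which one of the following holds:
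\begin{enumerate}[{\rm (i)}]
\item $\mathcal R$ separates $X$ at $a$;
\item the cone $C_aX$ and its linear span both have dimension $\dim_a\mathcal R+2$.
\end{enumerate}
\end{theorem}

The models for these two cases are a branch point of a curve and a reentrant corner of a plane region. We can also say along which tangent rays of $X$ the medial axis arrives.

\begin{theorem}[Tangent rays]\label{Rays}
Let $X\subset\R^n$ be closed and definable, $a\in X$, and let $v\in C_aX$ be a unit vector. Then $v\in C_aM_X$ if and only if one of the following holds:
\begin{enumerate}[{\rm (i)}]
\item $X$ is not one-sheeted at $a$ along $v$;
\item $v\in C_a\mathcal F$;
\item there are $x_i\in X\setminus\{a\}$ with $x_i\to a$, $\frac{x_i-a}{\|x_i-a\|}\to v$ and $\|x_i-a\|\kappa(x_i)\to+\infty$.
\end{enumerate}
\end{theorem}

The criterion has an exact quantitative form. The \emph{reach} of $X$ is the number $\tau(X):=\dist(X,M_X)$. A \emph{bottleneck} is a pair of distinct points $x,y\in X$ with $y-x\in N_xX$ and $x-y\in N_yX$. Let $\beta(X)$ be the infimum of $\|x-y\|/2$ over all bottlenecks. The next formula was proved for compact smooth submanifolds in \cite[Theorem 3.4]{Aamari}.

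\begin{theorem}[Reach]\label{Reach}
Let $X\subset\R^n$ be compact and definable. If $\mathcal F\ne\emptyset$, then $\tau(X)=0$. Otherwise
$$\tau(X)=\min\Big\{\frac1{\sup_X\kappa},\ \beta(X)\Big\}.$$
\end{theorem}

Finally, definability can be dropped if one uses more information about normals. For any closed set $X$, put $\mathcal N:=\{(x,\xi):\ x\in X,\ \xi\in N_xX\}$ and
$$\kappa^*(x):=\sup_{\xi\in N_xX,\ \|\xi\|\leqslant1}\ \limsup_{X\ni y\to x}\frac{2\langle y-x,\xi\rangle}{\|y-x\|^2},$$
with $\kappa^*(x):=0$ at isolated points.

\begin{theorem}[Arbitrary closed sets]\label{Closed}
Let $X\subset\R^n$ be closed. A point $a\in X$ is not reached if and only if it has an open neighborhood $U$ such that all points of $X\cap U$ are simple, $\kappa^*$ is bounded on $X\cap U$, and $\mathcal N\cap(U\times\R^n)$ is closed in $U\times\R^n$.
\end{theorem}

The proofs show that the components of the sublevel sets of a sufficiently convex function on $X$ never merge. This way of reasoning is familiar from the two-piece property \cite{Banchoff} and from stratified Morse theory \cite{GM}. Sheets along a ray were considered by Kurdyka and Raby \cite{KR} and by Dinh, Le Gal and Pham \cite{DLP}. The latter authors compare two sheets of a hypersurface by descending along a gradient whose norm is bounded below. Lemma~\ref{OneComponent} uses a descent of the same kind, in the penalized form of Ekeland \cite{Ekeland}. The use of generic linear perturbations in Lemma~\ref{Generic} is close to that in \cite{DIL}.

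Section~\ref{Prelim} collects notation and facts on definable sets. Section~\ref{Sublevel} relates normal cones to the connectedness of sublevel sets. The theorems are proved in Section~\ref{Proofs}, and Section~\ref{Examples} illustrates their hypotheses.

\section{Preliminaries}\label{Prelim}

\subsection{Notation}
Closed balls are written $\overline\B_r(x)$. Two points are \emph{joined in} a set $A$ if they are the ends of a continuous path in $A$. We use the conventions $\inf\emptyset=1/0=+\infty$ and $1/\infty=0$.

A vector $\xi$ belongs to $N_xX$ if and only if $\langle\xi,y-x\rangle\leqslant o(\|y-x\|)$ as $y\to x$ in $X$. If a $C^1$ function $f$ has a local minimum on $X$ at $x$, then $-\nabla f(x)\in N_xX$. When $C_xX$ is convex, the orthogonal decomposition along this cone and its polar gives
\begin{equation}\label{Polar}
\dist(\xi,N_xX)=\max\{\langle\xi,v\rangle:\ v\in C_xX,\ \|v\|\leqslant1\}.
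\end{equation}

\subsection{O-minimal structures}
Throughout, ``definable'' refers to a fixed o-minimal expansion of the real field. Semialgebraic sets and globally subanalytic sets are the basic examples. The facts below can be found in \cite{Coste,Dries}.

\begin{lemma}\label{Tame}
Let $A\subset\R^n$ be a nonempty definable set.
\begin{enumerate}[{\rm (i)}]
\item $A$ has a finite partition into definable $C^2$ submanifolds. The points near which $A$ is a $C^2$ submanifold are dense in $A$.
\item $\dim(\overline A\setminus A)<\dim A$. Definable maps do not raise dimension, and discrete definable sets are finite.
\item $A$ has finitely many connected components, which are definable and path connected. Their number is bounded when $A$ varies in a definable family. If $x\in A$, then $A\cap\B_r(x)$ is connected for small $r>0$.
\item A bounded definable function on $(0,1)$ has a limit at $0$.
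\end{enumerate}
\end{lemma}

\begin{theorem}[Hardt triviality]\label{Hardt}
Let $\Phi\colon A\to B$ be continuous and definable. Then $B$ has a finite definable partition such that, for each piece $B'$, there are a definable set $L$ and a homeomorphism $\Phi^{-1}(B')\to B'\times L$ carrying $\Phi$ to the first projection.
\end{theorem}

By (iii), a definable set is one-sheeted along $v=0$. By (iv), applied to $\dist(x+tv,X)/t$, it satisfies $\dist(x+tv,X)=o(t)$ for $v\in C_xX$. These are the two automatic properties mentioned in the introduction.

\section{Normal cones and sublevel sets}\label{Sublevel}

In the first three lemmas, $X$ is an arbitrary nonempty closed set. We begin with the necessary conditions.

\begin{lemma}\label{Necessary}
\begin{enumerate}[{\rm (i)}]
\item If $y\in X$ and the segment $[y,z]$ misses $M_X$, then $y$ and $\pi(z)$ are joined in $X\cap\overline\B_{\|y-z\|}(z)$.
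\item If $x\in X$ and $R:=\dist(x,M_X)>0$, then $x$ is simple and
\begin{equation}\label{Ball}
2\langle y-x,\xi\rangle\leqslant\frac{\|\xi\|\,\|y-x\|^2}{R}\qquad(y\in X,\ \xi\in N_xX).
\end{equation}
In particular $\kappa^*(x)\leqslant1/R$, and $\kappa(x)\leqslant1/R$ if $X$ is definable.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The image of the segment under $\pi$ is a path, and for $w\in[y,z]$,
$$\|\pi(w)-z\|\leqslant\|\pi(w)-w\|+\|w-z\|\leqslant\|y-w\|+\|w-z\|=\|y-z\|.$$

(ii) For small $t$ the ball $\B_{\varepsilon t/3}(x+tv)$ misses $M_X$. By (i), any two points of $X$ in it are joined in $X\cap\B_{\varepsilon t}(x+tv)$. Together with Federer's theorem this shows that $x$ is simple. The same theorem gives $\|y-x-r\xi\|\geqslant r$ for unit $\xi\in N_xX$ and $r<R$, which is \eqref{Ball}.

Finally, suppose that $X$ is definable. Let $\gamma$ be a $C^2$ curve in $S\in\mathcal S$ with $\gamma(0)=x$ and $\gamma'(0)=v$. Each $\xi\in N_xX$ is orthogonal to $T_xS$, so $2\langle\gamma(t)-x,\xi\rangle=t^2\langle\II_x(v,v),\xi\rangle+o(t^2)$. Hence $\kappa\leqslant\kappa^*$.
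\end{proof}

Let $f\colon\R^n\to\R$ be of class $C^1$. We call $x\in X$ \emph{noncritical} for $f$ if
$$(x,-\nabla f(x))\notin\overline{\mathcal N}.$$
Noncritical points form an open subset of $X$, and none of them is a local minimum of $f|_X$.

If $O$ is open in $X$ and consists of simple points, then the path components of $O$ are open in $X$, by one-sheetedness along $v=0$. They are therefore also closed in $O$.

\begin{lemma}\label{OneComponent}
Let $U\subset\R^n$ be open, and suppose that all points of $X\cap U$ are simple. Let $x\in X\cap U$ be noncritical for $f$, and put $O:=X\cap U\cap\{f<f(x)\}$. Then all points of $O$ sufficiently close to $x$ lie in a single path component of $O$.
\end{lemma}

\begin{proof}
Put $\xi:=-\nabla f(x)$ and $D:=\{v\in C_xX:\ \langle\xi,v\rangle>0\}$. The set $D$ is convex.

Let $v\in D$. Choose $\varepsilon>0$ so that $\B_{\varepsilon t}(x+tv)\subset U\cap\{f<f(x)\}$ for small $t$, and let $\delta$ be given by one-sheetedness. For small $t$, the set $X\cap\B_{\delta t}(x+tv)$ lies in one path component $Y(v,t)$ of $O$. It contains a point within $\delta t/2$ of the center, so $Y(v,t)$ is locally constant in $t$. It is therefore equal to a fixed component $Y(v)$ for all small $t$. Consequently:
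\begin{equation}\label{Capture}
\begin{gathered}
\text{if } w_i\in X,\ t_i\to0^+ \text{ and } (w_i-x)/t_i\to v' \text{ with } \|v'-v\|<\delta,\\
\text{then } w_i\in Y(v)\text{ for large } i.
\end{gathered}
\end{equation}
In particular $Y(v')=Y(v)$ for $v'\in D$ close to $v$. As $D$ is connected, $Y(v)$ does not depend on $v$.

It now suffices to prove that every sequence $y_i\in O$ tending to $x$ has a subsequence in $Y(v)$ for some $v\in D$. Since $x$ is noncritical, there is $\theta>0$ such that
\begin{equation}\label{Slope}
\dist(-\nabla f(w),N_wX)>\theta\qquad\text{for all }w\in X\text{ near }x.
\end{equation}
Let $Y_i$ be the path component of $y_i$ in $O$, and put $r_i:=\|y_i-x\|$. Let $w_i$ minimize
$$w\longmapsto f(w)+\theta\|w-y_i\|\qquad\text{on }\overline{Y_i}\cap\overline\B_{r_i}(y_i).$$
Then $f(w_i)\leqslant f(y_i)<f(x)$. For large $i$ it follows that $w_i\in O\cap\overline{Y_i}=Y_i$, so $Y_i$ is a neighborhood of $w_i$ in $X$. If $\|w_i-y_i\|<r_i$, minimality gives $\langle-\nabla f(w_i),v\rangle\leqslant\theta\|v\|$ for all $v\in C_{w_i}X$. This contradicts \eqref{Polar} and \eqref{Slope}. Hence $\|w_i-y_i\|=r_i$, and
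$$f(w_i)\leqslant f(x)-\theta r_i,\qquad\|w_i-x\|\leqslant2r_i.$$
Along a subsequence, $(w_i-x)/r_i$ tends to some $v\in C_xX$ with $\langle\xi,v\rangle\geqslant\theta$. Thus $v\in D$, and \eqref{Capture} gives $Y_i=Y(v)$ for large $i$ in this subsequence.
\end{proof}

\begin{lemma}\label{NoMerging}
Let $U\subset\R^n$ be open and write $W_s:=X\cap U\cap\{f\leqslant s\}$. Suppose that every point of $X\cap U$ is simple, and is either noncritical for $f$ or a strict local minimum of $f|_X$. If $W_\sigma$ is compact and $p,q$ are joined in $W_\sigma$, then $p$ and $q$ lie in the same connected component of $W_s$, where $s=\max\{f(p),f(q)\}$.
\end{lemma}

\begin{proof}
A decreasing intersection of compact connected sets is connected. So there is a least $s_0\in[s,\sigma]$ such that $p$ and $q$ lie in one component of $W_{s_0}$.

Suppose that $s_0>s$. Then $p$ and $q$ belong to $O:=X\cap U\cap\{f<s_0\}$, and they are not joined in $O$, by the minimality of $s_0$. Let $Y$ be the path component of $p$ in $O$. The compact set $\overline Y\subset W_{s_0}$ satisfies $\overline Y\cap O=Y$, so it contains $p$ but not $q$. We reach a contradiction by showing that it is open in $W_{s_0}$.

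The set $Y$ is open in $X$. Let $x\in\overline Y\setminus Y$. Then $f(x)=s_0$ and $x$ is not a local minimum, so $x$ is noncritical. By Lemma~\ref{OneComponent}, $x$ has an open neighborhood $V\subset U$ with $V\cap O\subset Y$. We may assume that all points of $X\cap V$ are noncritical. None of them is a local minimum, so every point of $V\cap W_{s_0}$ is a limit of points of $V\cap O$. Hence $V\cap W_{s_0}\subset\overline Y$.
\end{proof}

For definable sets, the alternative assumed in Lemma~\ref{NoMerging} can be obtained by perturbing the function.

\begin{lemma}\label{Generic}
Let $X$ be closed and definable, and let $\rho\colon\R^n\to\R$ be a definable $C^2$ function. For a dense set of $b\in\R^n$, the function $f:=\rho+\langle b,\cdot\rangle$ has the following property. If $x\in X$ satisfies
\begin{equation}\label{Hessian}
D^2f(x)(v,v)>\kappa(x)\|\nabla f(x)\|\qquad\text{for all unit vectors }v,
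\end{equation}
then $x$ is either noncritical for $f$ or a strict local minimum of $f|_X$.
\end{lemma}

\begin{proof}
For $S\in\mathcal S$, the normal bundle $NS:=\{(x,\xi):\ x\in S,\ \xi\perp T_xS\}$ is definable of dimension $n$. The definable set $\mathcal N$ lies in the union of these bundles. By Lemma~\ref{Tame}(ii), the set
$$Z:=(\overline{\mathcal N}\setminus\mathcal N)\cup\bigcup_{S\in\mathcal S}(\overline{NS}\setminus NS)$$
has dimension less than $n$. So does its image under $(x,\xi)\mapsto-\xi-\nabla\rho(x)$. Take $b$ outside this image. Then $(x,-\nabla f(x))\notin Z$ for every $x$.

Let $x\in S\in\mathcal S$ satisfy \eqref{Hessian}, and put $\xi:=-\nabla f(x)$. If $\xi\notin N_xX$, then $x$ is noncritical by the choice of $b$. Suppose that $\xi\in N_xX$. Then $x$ is a critical point of $f|_S$, and the Hessian of $f|_S$ on a unit vector $v\in T_xS$ is
\begin{equation}\label{OnStratum}
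D^2f(x)(v,v)-\langle\II_x(v,v),\xi\rangle\geqslant D^2f(x)(v,v)-\kappa(x)\|\xi\|>0.
\end{equation}
Thus $x$ is a strict local minimum of $f|_S$.

Assume that it is not a strict local minimum of $f|_X$. Choose $y_i\in X\setminus\{x\}$ with $y_i\to x$ and $f(y_i)\leqslant f(x)$, and put $r_i:=\|y_i-x\|/2$. Since $\xi\in N_xX$, there are positive numbers $\theta_i\to0$ with
$$f>f(x)-\theta_ir_i\qquad\text{on }X\cap\overline\B_{r_i}(y_i).$$
Let $w_i$ minimize $f(w)+\theta_i\|w-y_i\|$ on this set. The minimum is at most $f(x)$, so $\|w_i-y_i\|<r_i$ and $f(w_i)\leqslant f(x)$. Also $w_i\ne x$ and $w_i\to x$. Hence $w_i\notin S$ for large $i$, and we may assume that all $w_i$ lie in one piece $S'\ne S$. By minimality, the component of $\nabla f(w_i)$ tangent to $S'$ has norm at most $\theta_i$. Therefore $(x,\xi)\in\overline{NS'}\setminus NS'\subset Z$, a contradiction.
\end{proof}

\section{Proofs of the main results}\label{Proofs}

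All four theorems on definable sets rest on the following statement.

\begin{proposition}\label{Key}
Let $X$ be closed and definable, let $\rho\colon\R^n\to\R$ be a definable $C^2$ function, and suppose that $\Omega:=\{\rho<c\}$ is bounded. Assume that all points of $X\cap\Omega$ are simple, that $\kappa\leqslant K$ on $X\cap\Omega$, and that
\begin{equation}\label{Convex}
D^2\rho(x)(v,v)>K\|\nabla\rho(x)\|\qquad(x\in\Omega,\ \|v\|=1).
\end{equation}
Let $Y$ be a connected component of $X\cap\Omega$. Then $Y\cap\{\rho\leqslant s\}$ is connected or empty for every $s<c$, and $\rho|_Y$ has exactly one minimum point.
\end{proposition}

For $\rho=\|\cdot-z\|^2$ and $\Omega=\B_r(z)$, condition \eqref{Convex} holds as soon as $Kr\leqslant1$.

\begin{proof}
Let $p,q\in Y\cap\{\rho\leqslant s\}$. Join them by a path in $Y$, and choose $c_1\in[s,c)$ with $\rho\leqslant c_1$ on this path. Let $\eta>0$ satisfy $c_1+3\eta<c$, and put $U:=\{\rho<c_1+3\eta\}$. The closure of $U$ is a compact subset of $\Omega$.

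Take $f$ as in Lemma~\ref{Generic}, with $b$ so small that $|f-\rho|\leqslant\eta$ on $U$ and \eqref{Convex} holds for $f$ on $U$. The set
$$X\cap U\cap\{f\leqslant c_1+\eta\}=X\cap\{\rho\leqslant c_1+2\eta\}\cap\{f\leqslant c_1+\eta\}$$
is compact and contains the path. By Lemmas~\ref{Generic} and~\ref{NoMerging}, the points $p$ and $q$ lie in one component of $X\cap U\cap\{f\leqslant s+\eta\}$. Hence they lie in one component of the compact set $X\cap\{\rho\leqslant s+2\eta\}$. Letting $\eta\to0$, we obtain a connected subset of $X\cap\{\rho\leqslant s\}$ containing $p$ and $q$. This subset lies in $Y$, which proves the first assertion.

The sets $Y\cap\{\rho\leqslant s\}$ are compact, so the set of minimum points of $\rho|_Y$ is nonempty. It is connected by the first assertion. At each of its points $-\nabla\rho$ belongs to the normal cone. The computation \eqref{OnStratum}, with $f=\rho$, shows that this set meets each $S\in\mathcal S$ in a discrete set. It is therefore finite, and so it is a single point.
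\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
If $a\notin\mathcal R$, then $\dist(\cdot,M_X)$ has a positive lower bound near $a$. By Lemma~\ref{Necessary}(ii), $a\notin\overline{\mathcal F}\cup\mathcal K$.

Conversely, let $a\in X\setminus(\overline{\mathcal F}\cup\mathcal K)$. Choose $K,r>0$ with $Kr\leqslant1$ such that the points of $X\cap\B_{2r}(a)$ are simple and satisfy $\kappa\leqslant K$. Choose $\delta\in(0,r/2)$ such that any two points of $X\cap\B_{2\delta}(a)$ are joined in $X\cap\B_{r/2}(a)$. Let $z\in\B_\delta(a)$. Its nearest points lie in $\B_{2\delta}(a)$, and
$$\B_{r/2}(a)\subset\B_r(z)\subset\B_{2r}(a).$$
So they all lie in one component of $X\cap\B_r(z)$. By Proposition~\ref{Key} there is only one of them. Thus $\B_\delta(a)$ misses $M_X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Purity}]
Let $V$ be a nonempty relatively open subset of $\mathcal R\setminus\mathcal K$. We must find a point of $V$ satisfying (i) or (ii). The set $\mathcal K$ is closed, so $V$ is open in $\mathcal R$. By Theorem~\ref{Main}, $\mathcal F\cap V$ is dense in $V$.

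\medskip
\noindent\emph{Step 1: choice of the point.}
After shrinking $V$ and permuting coordinates, $V$ is the graph of a definable $C^2$ map $g\colon G\to\R^{n-k}$, with $G\subset\R^k$ open. For $y=(u,u')\in G\times\R^{n-k}$, put $\sigma(y):=\|u'-g(u)\|$. Apply Theorem~\ref{Hardt} to
$$\Phi\colon X\cap\{\sigma>0\}\longrightarrow G\times(0,+\infty),\qquad y\longmapsto(u,\sigma(y)).$$
The union of the boundaries of the pieces, taken in $G\times(0,+\infty)$, has dimension at most $k$. By Lemma~\ref{Tame}(ii), its closure meets $G\times\{0\}$ in a set of dimension less than $k$. Hence there are $a=(u_0,g(u_0))\in\mathcal F\cap V$ and $\eta>0$ such that $\Phi$ is trivial over $\{\|u-u_0\|<\eta\}\times(0,\eta)$. Let $L$ be the fiber.

If $L$ were empty, then $X$ would be a $C^2$ submanifold near $a$, and $a$ would be simple. If $L$ is disconnected, each of its components gives a part of $X\setminus\mathcal R$ accumulating at $a$, and (i) holds. From now on $L$ is nonempty and connected, and we prove (ii).

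Translate so that $a=0$, and let $T$ be the tangent space of $V$ at $0$. Fix any sequence $t_j\to0^+$ and put $X_j:=t_j^{-1}X$. The functions $\sigma_j(y):=\sigma(t_jy)/t_j$ converge locally uniformly to $\|u'-Dg(0)u\|$, whose zero set is $T$. So on any compact set disjoint from $T$, the points of $X_j$ are simple for large $j$, and the curvature $\kappa$ of $X_j$ is $O(t_j)$.

Fix a free ultrafilter on $\mathbb N$. In the rest of the proof, limits and the words ``almost all $j$'' refer to this ultrafilter. A bold letter $\bp$ denotes a bounded sequence of points $p_j\in X_j$, and $p$ denotes its limit. The limits obtained in this way are exactly the points of $C_0X$. Write $\bp\sim\bq$ if, for each $\varepsilon>0$ and almost all $j$, the points $p_j$ and $q_j$ are joined in $X_j$ within the $\varepsilon$-neighborhood of the segment $[p,q]$.

If $\bp\sim\bq$, we can choose the joining paths within $\varepsilon_j$-neighborhoods of $[p,q]$, where $\lim\varepsilon_j=0$. Each $w\in[p,q]$ is then the limit of a sequence $\bw$ of points on these paths. In particular
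\begin{equation}\label{Segment}
\bp\sim\bq\quad\Longrightarrow\quad[p,q]\subset C_0X.
\end{equation}

\medskip
\noindent\emph{Step 2: straightening paths away from $T$.}
Let $\Delta$ be a compact convex set disjoint from $T$. Suppose that, for every neighborhood of $\Delta$ and almost all $j$, the points $p_j$ and $q_j$ are joined in $X_j$ within that neighborhood. We claim that $\bp\sim\bq$.

Choose a compact convex polytope $\Pi=\bigcap_i\{\ell_i\leqslant0\}$, with $\ell_i$ affine, that misses $T$ and contains $\Delta$ in its interior. Given $\varepsilon>0$, choose a quadratic polynomial $\rho_1$ with positive definite Hessian such that $\rho_1<1$ on $[p,q]$ and the ellipsoid $\{\rho_1\leqslant1\}$ lies in the $\varepsilon$-neighborhood of $[p,q]$. Fix $c>\max\{1,\max_\Pi\rho_1\}$ and put
$$\rho:=\rho_1+\lambda\sum_i\max\{\ell_i,0\}^3.$$
For large $\lambda$, the compact set $\{\rho\leqslant c\}$ misses $T$. Since $D^2\rho\geqslant D^2\rho_1$, Proposition~\ref{Key} applies to $X_j$ and $\Omega=\{\rho<c\}$ for large $j$. For almost all $j$, the points $p_j$ and $q_j$ satisfy $\rho\leqslant1$ and are joined in $X_j\cap\Pi\subset X_j\cap\Omega$. They are therefore joined in $X_j\cap\{\rho\leqslant1\}\subset\{\rho_1\leqslant1\}$. This proves the claim. As a special case,
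\begin{equation}\label{Triangle}
\bp\sim\bw,\quad\bw\sim\bq,\quad\operatorname{conv}\{p,w,q\}\cap T=\emptyset\quad\Longrightarrow\quad\bp\sim\bq.
\end{equation}

\medskip
\noindent\emph{Step 3: two consequences of triviality.}
First, let $p\in T$ and $\theta>0$. Using the trivialization, move $p_j$ in $X_j$ with $u$ fixed and $\sigma_j$ increasing to $\theta$. This is also possible when $\sigma_j(p_j)=0$, since a path with $u$ fixed and $\sigma\to0$ converges to $(u,g(u))$. Thus $p_j$ is joined, for almost all $j$ and by a path of diameter at most $2\theta$, to a point $p_j'$ whose limit is not in $T$. In particular, $C_0X\setminus T$ is dense in $C_0X$.

Second, let $p,q\notin T$. For small $\theta>0$ and almost all $j$, both $p_j$ and $q_j$ lie in
$$X_j\cap\{\|u\|\leqslant1/\theta,\ \theta\leqslant\sigma_j\leqslant1/\theta\},$$
which is connected because $L$ is. For large $j$ these sets lie in a fixed compact set disjoint from $T$. Cover it by finitely many balls of radius $r$ whose centers are at distance greater than $3r$ from $T$. By Lemma~\ref{Tame}(iii), the intersections of $X_j$ with these balls have a bounded number of components. So $p_j$ and $q_j$ are linked by a chain of boundedly many such components, each meeting the next. Passing to the limit and using Step 2, we obtain
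\begin{equation}\label{Chain}
\bp=\bp^0\sim\bp^1\sim\dots\sim\bp^N=\bq,\qquad\|p^{i+1}-p^i\|<\dist(p^i,T).
\end{equation}

\medskip
\noindent\emph{Step 4: the span of the tangent cone.}
For $p\notin T$, put
$$E(\bp):=\{q:\ \bq\sim\bp,\ \|q-p\|<\dist(p,T)\}\subset C_0X.$$
This set contains $p$ and is convex. Indeed, if $\bq$ and $\bq'$ give two of its points, then $\bq\sim\bq'$ by \eqref{Triangle}. A sequence $\bw$ on the joining paths satisfies $\bw\sim\bp$, by Step 2 with $\Delta=\operatorname{conv}\{p,q,q'\}$.

If $\bq\sim\bp$ and $\|q-p\|<\dist(p,T)$, then \eqref{Triangle} shows that $E(\bp)$ and $E(\bq)$ coincide near their common point $q$. Being convex, they have the same affine hull. By \eqref{Chain}, this affine hull $A$ does not depend on $\bp$. It contains $C_0X\setminus T$, and hence all of $C_0X$. So $A$ is the linear span of $C_0X$, it contains $T$ strictly, and $\dim C_0X=\dim A$.

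\medskip
\noindent\emph{Step 5: conclusion.}
Suppose that $\dim A\ne k+2$. We show that $\bp\sim\bq$ for all $\bp$ and $\bq$. By the first part of Step 3 we may assume $p,q\notin T$. Take a chain \eqref{Chain}.

If $\dim A=k+1$, all the $p^i$ lie in one open half-space of $A$ bounded by $T$. Repeated use of \eqref{Triangle} gives $\bp\sim\bq$.

Let $\dim A\geqslant k+3$. The convex set $E(\bp^i)$ has interior points, relative to $A$, arbitrarily close to $p^i$. So we can choose $\bw^i\sim\bp^i$, with $w^i$ as close to $p^i$ as we wish, such that any three of the $w^i$ are linearly independent in $A/T$. Step 2, with $\Delta=\operatorname{conv}\{w^i,p^i,p^{i+1},w^{i+1}\}$, gives $\bw^i\sim\bw^{i+1}$. The triangles spanned by the $w^i$ miss $T$, so $\bw^0\sim\bw^N$ by \eqref{Triangle}. As $w^0$ and $w^N$ are arbitrarily close to $p$ and $q$, we get $\bp\sim\bq$.

By \eqref{Segment}, $C_0X$ is convex. If $X$ were not one-sheeted at $0$ along some $v$, there would be $\varepsilon>0$, a sequence $t_j\to0^+$, and points $p_j,q_j\in X_j$ tending to $v$ that are not joined in $X_j\cap\B_\varepsilon(v)$. The sequence $t_j$ above was arbitrary, so this contradicts $\bp\sim\bq$. Hence $a$ is simple, contrary to its choice. Therefore $\dim A=k+2$, which is (ii).
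\end{proof}

\begin{proof}[Proof of Theorem~\ref{Rays}]
Conditions (ii) and (iii) both fail if and only if there are $\varepsilon,K>0$ such that, for all small $t>0$,
\begin{equation}\label{Conical}
\text{each }x\in X\cap\B_{\varepsilon t}(a+tv)\text{ is simple and satisfies }\kappa(x)\leqslant K/t.
\end{equation}
If $v\notin C_aM_X$, there is $\varepsilon>0$ such that $\B_{2\varepsilon t}(a+tv)$ misses $M_X$ for small $t$. Lemma~\ref{Necessary}(ii) gives \eqref{Conical} with $K=1/\varepsilon$. Lemma~\ref{Necessary}(i) shows that $X$ is one-sheeted at $a$ along $v$.

Conversely, assume one-sheetedness and \eqref{Conical}, and decrease $\varepsilon$ so that $K\varepsilon\leqslant1$. Let $\delta\leqslant\varepsilon/4$ correspond to $\varepsilon/4$ in the definition of one-sheetedness. Let $t$ be small and $z\in\B_{\delta t/4}(a+tv)$. Since $\dist(a+tv,X)=o(t)$, the nearest points of $z$ lie in $\B_{\delta t}(a+tv)$. They are therefore joined in $X$ within
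$$\B_{\varepsilon t/4}(a+tv)\subset\B_{\varepsilon t/2}(z)\subset\B_{\varepsilon t}(a+tv).$$
Proposition~\ref{Key}, with $\Omega=\B_{\varepsilon t/2}(z)$, gives $z\notin M_X$. Hence $v\notin C_aM_X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Reach}]
Write $\tau=\tau(X)$ and $K=\sup_X\kappa$. If $\tau>0$, then Lemma~\ref{Necessary}(ii) gives $\mathcal F=\emptyset$ and $K\leqslant1/\tau$. Applying \eqref{Ball} with $\xi=y-x$ to a bottleneck gives $\tau\leqslant\beta(X)$.

It remains to exclude the case where $\mathcal F=\emptyset$ and $\tau<r'<r<\min\{1/K,\beta(X)\}$ for some $r',r$. Take $z_i\in M_X$ with $\dist(z_i,X)\to\tau$, and let $x_i\ne y_i$ be nearest points of $z_i$. By Proposition~\ref{Key}, for large $i$ they lie in different components of $X\cap\B_r(z_i)$. Pass to a subsequence along which $z_i,x_i,y_i$ converge to $z,x,y$. Then $x$ and $y$ are nearest points of $z$, at distance $\tau$.

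The components of $X\cap\B_{r'}(z)$ are open in $X$, and $\B_{r'}(z)\subset\B_r(z_i)$ for large $i$. So $x$ and $y$ lie in different components of $X\cap\B_{r'}(z)$. In particular $x\ne y$.

If $z$ were the midpoint of $[x,y]$, then $x,y$ would be a bottleneck, and $\beta(X)\leqslant\tau$. So we can move $z$ slightly towards this midpoint, to a point $z'$ with
$$s:=\|z'-x\|=\|z'-y\|<\tau\qquad\text{and}\qquad\overline\B_s(z')\subset\B_{r'}(z).$$
The points of $[x,z']$ and $[y,z']$ are at distance less than $\tau$ from $X$, so these segments miss $M_X$. By Lemma~\ref{Necessary}(i), both $x$ and $y$ are joined to $\pi(z')$ in $X\cap\overline\B_s(z')$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Closed}]
If $a$ is not reached, choose $U$ on which $\dist(\cdot,M_X)\geqslant R>0$. By Lemma~\ref{Necessary}(ii), the points of $X\cap U$ are simple and satisfy $\kappa^*\leqslant1/R$. Inequality \eqref{Ball}, with this fixed $R$, passes to limits in $(x,\xi)$ and implies $\xi\in N_xX$. So $\mathcal N$ is closed over $U$.

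Conversely, assume the three conditions, with $\kappa^*\leqslant K$ on $X\cap U$. Choose $r>0$ with $Kr\leqslant1$ and $\B_{2r}(a)\subset U$. Since $a$ is simple, we can choose $\delta$ as in the proof of Theorem~\ref{Main}. Let $z\in\B_\delta(a)$, $f:=\|\cdot-z\|^2$ and $x\in X\cap\B_r(z)$. If $z-x\notin N_xX$, then $x$ is noncritical because $\mathcal N$ is closed over $U$. Otherwise, as $y\to x$ in $X$,
$$f(y)-f(x)=\|y-x\|^2-2\langle y-x,z-x\rangle\geqslant\big(1-K\|z-x\|-o(1)\big)\|y-x\|^2,$$
so $x$ is a strict local minimum. Any two nearest points of $z$ are joined in $X\cap\B_r(z)$. By Lemma~\ref{NoMerging}, the set of nearest points is connected. Its points are isolated, so $z\notin M_X$.
\end{proof}

\section{Remarks and examples}\label{Examples}

\begin{remark}
\begin{enumerate}[(i)]
\item Suppose that a closed definable set $X$ is Lipschitz normally embedded at $a$: points $y,y'\in X$ near $a$ are joined in $X$ by paths of length at most $C\|y-y'\|$. Then $X$ is one-sheeted at all points near $a$. By Theorem~\ref{Main}, $a$ is reached only if nonconvex tangent cones or arbitrarily large values of $\kappa$ occur in every neighborhood of $a$. This supplies a converse to the result of \cite{Bialozyt}.
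\item Let $X$ be closed, connected and definable, with $\mathcal F=\emptyset$ and $\kappa=0$. Proposition~\ref{Key} applies to balls of every radius and gives $M_X=\emptyset$. So $X$ is convex by Motzkin's theorem. This is an infinitesimal form of the Tietze--Nakajima theorem on locally convex sets \cite{Tietze}. The straightening of chains through triangles in the proof of Theorem~\ref{Purity} goes back to the classical proofs of that theorem.
\end{enumerate}
\end{remark}

\begin{example}
None of the three conditions can be omitted. The origin is reached for each of the plane curves
$$\{y=|x|\},\qquad\{y(y-x^2)=0\},\qquad\{y=|x|^{3/2}\}.$$
For the first, only convexity of the tangent cone fails. For the second, only one-sheetedness fails. For the third, only boundedness of $\kappa$ fails.
\end{example}

\begin{example}
The regions $\{y\geqslant|x|^{3/2}\}$ and $\{y\leqslant|x|^{3/2}\}$ have the same boundary, whose curvature is unbounded. The first has $\kappa=0$ and no reached point. The second has $\mathcal R=\mathcal K=\{0\}$. So both the lower-dimensional pieces and the restriction to $\xi\in N_xX$ matter in the definition of $\kappa$.
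\end{example}

\begin{example}
For an integer $m\geqslant1$, let $X\subset\R^3$ be the graph of
$$h(x,y):=x^{2m}\sqrt{y^2+x^{8m}}.$$
It is a $C^1$ surface, analytic outside $0$, so all its points are simple. Moreover $h=O(\|(x,y)\|^{2m+1})$. However, $h_{yy}(x,0)=x^{-2m}$, so $0\in\mathcal R$. Thus, unlike for plane curves, no order of contact with the tangent space prevents a point from being reached. The second derivatives of $h$ are bounded near $0$ on each sector $|y|\geqslant c|x|$ with $c>0$. By Theorem~\ref{Rays}, $C_0M_X\cap C_0X$ is the $x$-axis.
\end{example}

\begin{example}
In the following three examples $\kappa$ is bounded near $0$, and $0$ is an isolated point of $\mathcal R$.
\begin{enumerate}[(i)]
\item Two $d$-planes meeting only at $0$ give case (i) of Theorem~\ref{Purity}, in arbitrary codimension.
\item The complex curve $\{w^2=z^5\}\subset\mathbb C^2$ gives case (ii), with a convex tangent cone and two sheets.
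\item Let $\Sigma\subset\R^2$ be a closed sector whose angle lies strictly between $\pi$ and $2\pi$, and let
$$X:=\{(x,y,z):\ (x,y)\in\Sigma,\ 0\leqslant z\leqslant x^2+y^2\}.$$
This gives case (ii), with the nonconvex cone $\Sigma\times\{0\}$. Here $\mathcal R$ has codimension three in $X$ and does not separate it. So Theorem~\ref{Purity} must refer to the dimension of the tangent cone rather than that of $X$.
\end{enumerate}
\end{example}

\noindent\textbf{Question.} Theorem~\ref{Rays} determines $C_aM_X\cap C_aX$. Is there a comparable description of the rays of $C_aM_X$ that are not tangent to $X$?

\end{document}
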